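\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[Transmission eigenfunctions at boundary points]{On sharp vanishing and localization of transmission eigenfunctions at boundary points}
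\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and $V\in L^\infty(\Omega)$. We study the $L^2$ solutions of
\[
(\Delta+k^2)v=0,\qquad (\Delta+k^2(1+V))w=0,\qquad w-v\in H^2_0(\Omega)
\]
near a boundary point where $V$ is continuous and non-zero. We prove that $v$ and $w$ vanish at every convex corner, edge or conical point, with no regularity or approximation hypothesis, and we find the optimal order of vanishing. For convex domains and Dini continuous potentials we give a necessary and sufficient integral condition for vanishing at an arbitrary boundary point. At a reentrant corner we show that, for all but countably many constants $V>-1$, infinitely many real transmission eigenvalues have unbounded eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set and let $V\in L^\infty(\Omega)$. A number $k>0$ is an \emph{interior transmission eigenvalue} if there are $v,w\in L^2(\Omega)$ with
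\begin{equation}\label{eq:itp}
\begin{cases}
(\Delta+k^2)v=0 & \text{in }\Omega,\\
(\Delta+k^2(1+V))w=0 & \text{in }\Omega,\\
w-v\in H^2_0(\Omega),\quad \norm{v}_{L^2(\Omega)}=1,
\end{cases}
\end{equation}
and $(v,w)$ is then a pair of \emph{transmission eigenfunctions}. The system is satisfied by the incident and total fields whenever a wave fails to scatter; see the survey \cite{CV}. Only the difference $w-v$ is subject to a boundary condition, so a priori $v$ and $w$ are no better than $L^2$ at the boundary. This paper is about how they behave there.

Bl{\aa}sten and Liu \cite{BL} proved that the mean of $\abs v$ tends to zero at a vertex of a convex polygon or of a three-dimensional cuboid. They require $V$ to be H\"older continuous and non-zero at the vertex, and $v$ to be a limit of Herglotz waves with bounded kernels. Later work treats more general corners and replaces the last hypothesis, either by a growth condition on the kernels or by $H^2$ or H\"older regularity of the eigenfunctions \cite{Bla,DCL,DDL,DFL}. The weakest regularity hypothesis known to us is that of Bl{\aa}sten and Pohjola \cite{BP}. They prove vanishing in the mean at a convex planar corner when $V\in C^1$ and $v,w\in H^1$, and they record the $L^2$ case as open.

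The computations in \cite{BLLW} suggest more: the order of vanishing should be governed by the angle, and the eigenfunctions should \emph{localize}, that is, blow up, when the angle exceeds $\pi$. The first rigorous instance of localization is also in \cite{BP}. For each planar angle greater than the root $\approx257^\circ$ of $\tan\vartheta=\vartheta$, they find a domain, a constant potential and an eigenvalue with unbounded eigenfunctions.

We remove the hypothesis on the eigenfunctions altogether, in every dimension, and ask only that $V$ be continuous and non-zero at the corner. We identify the optimal order of vanishing. We prove localization at every reentrant corner, for infinitely many real eigenvalues of a fixed constant potential outside a countable set. Finally, we determine exactly the boundary points of a convex domain at which the eigenfunctions must vanish. They include all corners, and also some points where the boundary is $C^1$.

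Our starting point is the well-known fourth order equation for $w-v$ \cite{RS}, viewed as a perturbation of the clamped plate equation. The exponents of a cone and the dual singular solutions belong to Kondratiev's theory \cite{Kon,KMR}, which was applied to \eqref{eq:itp} in \cite{BP}. The idea of finding a singular eigenfunction through the completeness of an auxiliary self-adjoint problem is also from \cite{BP}. Mayboroda and Maz'ya \cite{MM} proved that clamped biharmonic functions in convex domains have bounded Hessians. We use their inequality on the hemisphere, and our test function is a non-local version of the Rellich-type multipliers in \cite{MM,Shen}. At boundary points with a small Lipschitz constant, decay factors like ours occur in the asymptotic formula of Kozlov and Maz'ya \cite{KM}. A Fourier argument in Section~\ref{sec:loc} is modelled on \cite{BFHT}. Apart from textbook results, everything we use is proved below.

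Section~\ref{sec:pre} fixes the notation and Section~\ref{sec:res} states the theorems. Sections~\ref{sec:aux} and~\ref{sec:bih} contain auxiliary results and the estimates for biharmonic functions. Vanishing is proved in Section~\ref{sec:van}, and non-vanishing and localization in Section~\ref{sec:loc}. Section~\ref{sec:dis} discusses the hypotheses and what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Background assumptions}
The boundary point under study is $0\in\partial\Omega$, and $B_r=B(0,r)$. Cones are open, non-empty, and have their vertex at $0$. Throughout, we assume that $\Omega\cap B_R$ is disjoint from some cone. The radius $R\le1$ is decreased when convenient. We write
\[
\HH=\{x_n>0\},\qquad q(x)=\max(x_n,0)^2 .
\]
Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and put $\chi_r=\chi(\cdot/r)$. Elements of $H^2_0(\Omega)$ are extended by zero. Set
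\[
M(f,r)=\Big(r^{-n}\int_{\Omega\cap B_r}\abs f^2\Big)^{1/2},\qquad
E(u,r)=\Big(r^{-n}\int_{B_r}\abs{D^2u}^2\Big)^{1/2},
\]
and for $F\in H^{-2}(\Omega)$,
\[
[F]_r=r^{-n/2}\sup\big\{\abs{\langle F,\phi\rangle}:\phi\in H^2_0(\Omega\cap B_r),\ \norm{D^2\phi}_{L^2}\le1\big\}.
\]
For functions vanishing on a fixed cone we have Poincar\'e's inequality
\begin{equation}\label{eq:poin}
r^{-2}\norm u_{L^2(B_r)}+r^{-1}\norm{\nabla u}_{L^2(B_r)}\le C\norm{D^2u}_{L^2(B_r)},
\end{equation}
and the same holds on $B_r\setminus B_{r/2}$. We use it freely. In particular $[\Delta u]_r\le Cr^2E(u,r)$ and $[u]_r\le Cr^4E(u,r)$ for $u\in H^2_0(\Omega)$ and $r\le R$.

\begin{definition}
A function $h\in H^2(B_\rho)$ is \emph{clamped biharmonic in $B_\rho$} if $\zeta h\in H^2_0(\Omega)$ for all $\zeta\in C_c^\infty(B_\rho)$ and $\Delta^2h=0$ in $\Omega\cap B_\rho$.
\end{definition}

\subsection{Admissible potentials}
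\begin{definition}
A potential $V\in L^\infty(\Omega)$ is \emph{admissible} if there is a number $V(0)\ne0$ such that $\omega(r)=\norm{V-V(0)}_{L^\infty(\Omega\cap B_r)}\to0$ as $r\to0$. It is \emph{Dini at $0$} if in addition $\int_0^R\omega(r)\,dr/r<\infty$. It is \emph{Dini near $0$} if it is admissible and has a modulus of continuity on $\Omega\cap B_R$ satisfying the same integral condition.
\end{definition}

We always take $R$ so small that $\omega(R)\le\abs{V(0)}/2$.

\subsection{Tangent cones and their exponents}
Let $K$ be a cone with $\overline K\ne\R^n$, and let $\Sigma=K\cap\Sp^{n-1}$.

\begin{definition}
The set $\Omega$ has \emph{tangent cone} $K$ if each compact subset of $K$ lies in $\lambda\Omega$ for all large $\lambda$, and one of the following holds:
\begin{enumerate}
\item $\Omega\cap B_R\subset K$;
\item $K$ is a rotated Lipschitz epigraph, and $\abs{(\lambda\Omega\setminus K)\cap B_1}\to0$ as $\lambda\to\infty$.
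\end{enumerate}
\end{definition}

This covers straight and curvilinear corners and edges. If $\Omega\cap B_R$ is convex, then $\Omega$ has the tangent cone $\bigcup_{\lambda>0}\lambda(\Omega\cap B_R)$.

\begin{definition}
A number $\mu\in\C$ is an \emph{exponent} of $K$ if $\abs x^{2+\mu}g(x/\abs x)$ is biharmonic in $K$ for some non-zero $g\in H^2_0(\Sigma)$. With $\inf\emptyset=\infty$, we set
\[
\alpha_K=\inf\{\Re\mu:\ \mu\text{ is an exponent of }K,\ \Re\mu>-n/2\}.
\]
\end{definition}

For a planar sector of angle $\vartheta\ne\pi$ it is classical \cite{KMR} that $\alpha_K+1$ is the least positive real part of a root $z\ne1$ of $\sin^2(z\vartheta)=z^2\sin^2\vartheta$. For instance $\alpha_K\approx1.74$ if $\vartheta=\pi/2$, and $\alpha_K\approx-0.46$ if $\vartheta=3\pi/2$.

\subsection{Deviation from a half-space}
When $\Omega\cap B_R\subset\HH$ we use the two quantities
\[
I(r)=\int_{(\HH\setminus\Omega)\cap(B_R\setminus B_r)}\frac{dy}{\abs y^n},\qquad
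\gamma(r)=\inf_{\phi\in H^2_0(\Omega)}E(q-\phi,r)^2 .
\]
The second is a kind of capacity. It is bounded by a dimensional constant and $r^n\gamma(r)$ is non-decreasing, so integrals of $\gamma(s)\,ds/s$ are comparable to dyadic sums. We call $\Omega$ \emph{star-like} if $\Omega\cap B_R\subset\HH$ and $\lambda x\in\Omega$ for all $x\in\Omega\cap B_R$ and $0<\lambda\le1$.

\section{Statement of the main results}\label{sec:res}

\begin{theorem}\label{thm:corner}
Let $n\ge2$, let $\Omega$ have tangent cone $K$, and let $V$ be admissible. Then every solution of \eqref{eq:itp} satisfies
\[
M(v,r)+M(w,r)=O(r^\alpha)\qquad\text{for all }\alpha<\alpha_K .
\]
If $K\subset\HH$ and $\abs{\HH\setminus K}>0$, then $\alpha_K>0$. If $\Omega\cap B_R$ is convex and $V$ is Dini near $0$, then also $\abs{v(x)}+\abs{w(x)}=O(\abs x^\alpha)$ for all $\alpha<\alpha_K$.
\end{theorem}

The next theorem shows that $\alpha_K$ cannot be improved.

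\begin{theorem}\label{thm:loc}
Let $\Omega\cap B_R=K\cap B_R$, and consider the property
\begin{equation}\label{eq:exact}
\limsup_{r\to0}r^{-\alpha_K}M(v,r)>0,\qquad \limsup_{r\to0}r^{-\alpha_K}M(w,r)>0 .
\end{equation}
\begin{enumerate}
\item If $\alpha_K<\infty$, there is $V_*>0$ such that, for all but countably many constants $V>V_*$, some transmission eigenvalue $k>0$ has eigenfunctions satisfying \eqref{eq:exact}.
\item If $K$ is connected and $\HH\subsetneq K$, then $\alpha_K<0$. For all but countably many constants $V>-1$, infinitely many transmission eigenvalues $k>0$ have eigenfunctions satisfying \eqref{eq:exact}. These eigenfunctions are unbounded near $0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:convex}
Let $\Omega\cap B_R$ be convex and contained in $\HH$.
\begin{enumerate}
\item If $V$ is Dini near $0$, every solution of \eqref{eq:itp} satisfies
\[
\abs{v(x)}+\abs{w(x)}\le Ce^{-cI(\abs x)}\qquad\text{near }0,
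\]
with $c=c(n)>0$. In particular $v(x),w(x)\to0$ as $x\to0$ if $I(0)=\infty$.
\item If $I(0)<\infty$, then for all but countably many constants $V>-1$, infinitely many transmission eigenvalues $k>0$ have eigenfunctions for which neither $M(v,r)$ nor $M(w,r)$ tends to $0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:convex} will be deduced from a criterion of Wiener type which assumes no regularity of the boundary.

\begin{theorem}\label{thm:star}
Let $\Omega$ be star-like. If $V$ is Dini at $0$, every solution of \eqref{eq:itp} satisfies
\[
M(v,r)+M(w,r)\le C\exp\Big(-c\int_r^R\gamma(s)\,\frac{ds}s\Big),\qquad c=c(n)>0 .
\]
If $\int_0^R\gamma(s)\,ds/s<\infty$, the conclusion of Theorem~\ref{thm:convex}(2) holds.
\end{theorem}

\begin{remark}
By the Cauchy--Schwarz inequality, Theorem~\ref{thm:corner} contains the vanishing theorem of \cite{BL}. It also settles the $L^2$ question of \cite{BP}. Theorem~\ref{thm:loc}(2) covers all planar angles in $(\pi,2\pi)$ and all reentrant edges. Theorem~\ref{thm:convex} gives vanishing at the $C^1$ boundary point $0$ of $\{x_n>\abs{x'}/\log(1/\abs{x'})\}$, where $I(r)$ grows like $\log\log(1/r)$.
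\end{remark}

\section{Auxiliary results}\label{sec:aux}

The first proposition reduces the study of $v$ and $w$ to that of an almost biharmonic function.

\begin{proposition}\label{prop:red}
Let $V$ be admissible, let $(v,w)$ solve \eqref{eq:itp}, and put $u=w-v$.
\begin{enumerate}
\item For $r\le R$,
\[
M(v,r)+M(w,r)\le CE(u,r),\qquad [\Delta^2u]_r\le C(\omega(r)+r^2)E(u,r).
\]
\item If $M(v,r)$ or $M(w,r)$ is $o(r^\alpha)$, then $E(u,r)=o(r^\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $(\Delta+k^2)u=-k^2Vw$, which gives the first bound. For $\phi\in C_c^\infty(\Omega\cap B_r)$, the equation for $w$ gives
\[
\int\Delta u\,\Delta\phi=-k^2\int\big((V-V(0))w+u\big)\Delta\phi+k^4V(0)\int(1+V)w\phi ,
\]
and the second bound follows.

For (2), we claim that for each $\eps>0$, all $f\in H^2(B_1)$ vanishing on a fixed cone satisfy
\[
E(f,1/2)\le\eps E(f,1)+C_\eps\norm{\Delta f}_{L^2(B_1)} .
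\]
Otherwise there are $f_i$ with $E(f_i,1)=1$, $E(f_i,1/2)>\eps$ and $\Delta f_i\to0$ in $L^2$. Any weak limit is harmonic and vanishes on an open set, so it is zero. Thus $f_i\to0$ in $L^2(B_1)$, and the interior estimate for $\Delta$ gives $E(f_i,1/2)\to0$, a contradiction.

Rescale the claim, and use that $\abs{\Delta u}$ is bounded by $C(\abs v+\abs u)$ and by $C(\abs w+\abs u)$. For small $\eps$, the function $y(r)=r^{-\alpha}E(u,r)$ then satisfies $y(r/2)\le y(r)/2+o(1)$. Hence $y(r)\to0$.
\end{proof}

Next is a perturbation argument of Campanato's type. We say that $\Phi:(0,R]\to(0,\infty)$ is a \emph{rate} for $\Omega$ if there is $C_0$ such that $\Phi(r)\le C_0\Phi(r/2)$, and every clamped biharmonic $h$ in $B_\rho$, $\rho\le R$, satisfies
\[
\frac{E(h,r)}{\Phi(r)}\le C_0\frac{E(h,\rho)}{\Phi(\rho)},\qquad 0<r\le\rho .
\]

\begin{proposition}\label{prop:pert}
Let $\Phi$ be a rate, $\rho\le R$ and $r_j=2^{-j}\rho$. If $u\in H^2_0(\Omega)$ satisfies $[\Delta^2u]_{r_j}\le\eps_jE(u,r_j)+f_j$ with $\eps_j,f_j\ge0$, then
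\[
\frac{E(u,r_m)}{\Phi(r_m)}\le C\Big(\frac{E(u,\rho)}{\Phi(\rho)}+\sum_{j<m}\frac{f_j}{\Phi(r_j)}\Big)\exp\Big(C\sum_{j<m}\eps_j\Big),
\]
where $C$ depends only on $n$ and $C_0$.
\end{proposition}

\begin{proof}
Let $u_j$ be the orthogonal projection of $u$ onto $H^2_0(\Omega\cap B_{r_j})$ for the product $\int D^2u:D^2\bar\phi$, which equals $\int\Delta u\,\Delta\bar\phi$. Then $E(u_j,r_j)=[\Delta^2u]_{r_j}\le E(u,r_j)$. The function $u-u_0$ is clamped biharmonic in $B_\rho$, and $u_j-u_{j+1}$ is clamped biharmonic in $B_{r_{j+1}}$. For $m\ge1$ write
\[
u=(u-u_0)+\sum_{j<m-1}(u_j-u_{j+1})+u_{m-1}.
\]
Since $\norm{D^2(u_j-u_{j+1})}\le\norm{D^2u_j}$, we get
\[
\frac{E(u,r_m)}{\Phi(r_m)}\le C\frac{E(u,\rho)}{\Phi(\rho)}+C\sum_{j<m}\frac{\eps_jE(u,r_j)+f_j}{\Phi(r_j)} .
\]
The discrete Gronwall inequality finishes the proof.
\end{proof}

Let $\Sp_+=\Sp^{n-1}\cap\HH$ and $\Theta=q|_{\Sp^{n-1}}\in H^2_0(\Sp_+)$. With $L^2$ norms on the sphere, define
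\[
Q(f)=\norm{\nabla_{\Sp}f}^2-(n-2)\norm f^2,\qquad N(f)=\norm{\Delta_{\Sp}f}^2-2n\norm{\nabla_{\Sp}f}^2 .
\]
The inequality $N\ge0$ on $H^2_0(\Sp_+)$ is due to Mayboroda and Maz'ya \cite{MM}. We need a stable form of it.

\begin{proposition}\label{prop:hemi}
For $f\in H^1_0(\Sp_+)$ we have $Q(f)\ge\norm f^2$ and $Q(f)\ge c\norm f_{H^1}^2$. For $f\in H^2_0(\Sp_+)$ we have $N(f)\ge c\operatorname{dist}_{H^2}(f,\C\Theta)^2$. Moreover $N(\Theta)=0$.
\end{proposition}

\begin{proof}
The first Dirichlet eigenvalue of $\Sp_+$ is $n-1$, which gives the bounds for $Q$. The function $\tilde f(\theta)=f(\theta)+f(-\theta)$ is even and lies in $H^2(\Sp^{n-1})$. Expand it in spherical harmonics $\tilde f_l$, with eigenvalues $\lambda_l=l(l+n-2)$. Since $\lambda_0=0$ and $\lambda_2=2n$,
\[
2N(f)=\sum_{l\text{ even}}\lambda_l(\lambda_l-2n)\|\tilde f_l\|^2\ge c\|\tilde f-P\|_{H^2}^2,\qquad P=\tilde f_0+\tilde f_2 .
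\]
Here $P$ is the restriction of a quadratic form. The Cauchy data of $\tilde f$ on the equator vanish, so those of $P$ are $O(N(f)^{1/2})$ by the trace theorem. These data determine every coefficient of $P$ except that of $x_n^2$, which proves the bound. For $f=\Theta$ we have $\tilde f=P$, so $N(\Theta)=0$.
\end{proof}

\section{Bounds for clamped biharmonic functions}\label{sec:bih}

\subsection{Weighted estimates}
Write $x=e^t\theta$, so that $\Delta=e^{-2t}(\partial_t^2+(n-2)\partial_t+\Delta_{\Sp})$. For $\mu\in\C$ put
\[
\fa_\mu(f,g)=\int_{\Sp^{n-1}}\big((\mu+2)(\mu+n)f+\Delta_{\Sp}f\big)\big(\mu(\mu+n-2)\bar g+\Delta_{\Sp}\bar g\big).
\]
Expanding the product gives
\begin{equation}\label{eq:pencil}
\fa_\mu(f,f)=s^2\norm f^2-2sQ(f)+N(f),\qquad s=\mu(\mu+n).
\end{equation}
Let $\beta\in\R$, $u=e^{(2+\beta)t}U$ and $\phi=e^{(2-n-\beta)t}W$. With the unitary Fourier transform in $t$,
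\[
\int\Delta u\,\Delta\bar\phi\,dx=\cB_\beta(U,W):=\int_\R\fa_{\beta+i\xi}\big(\hat U(\xi),\hat W(\xi)\big)\,d\xi .
\]
The number $\mu$ is an exponent of $K$ exactly when $\fa_\mu(g,\cdot)=0$ on $H^2_0(\Sigma)$ for some non-zero $g\in H^2_0(\Sigma)$. By \eqref{eq:pencil}, $-n-\mu$ is then an exponent with the same $g$.

The following inequality is the source of the vanishing.

\begin{proposition}\label{prop:mult}
Let $-n/2\le\beta\le0$, $\xi\in\R$, $b=n+\beta$ and $p=(n^{-1}+i\xi)/(b+i\xi)$. Then for $f\in H^2_0(\Sp_+)$,
\[
\Re\big[p\,\fa_{\beta+i\xi}(f,f)\big]\ge\xi^4\norm f^2+\Big(\xi^2+\frac{\abs\beta}n\Big)Q(f)+\frac{N(f)}{n^2}.
\]
\end{proposition}

\begin{proof}
Here $s=(\beta+i\xi)(b+i\xi)$ and $\abs\beta\le b\le n$. Therefore
\begin{gather*}
-\Re(sp)=\xi^2+\frac{\abs\beta}n,\qquad \Re p=\frac{b/n+\xi^2}{b^2+\xi^2}\ge\frac1{n^2},\\
\Re(s^2p)=\xi^4-\Big(\beta^2+2\beta b+\frac{2\beta+b}n\Big)\xi^2+\frac{\beta^2b}n\ge\xi^4-\xi^2 .
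\end{gather*}
Insert these in \eqref{eq:pencil} and use $Q(f)\ge\norm f^2$ and $N(f)\ge0$.
\end{proof}

Rescale so that $h$ is clamped biharmonic in $B_1$. Let $D\not\ni0$ be an open set with $D\cap B_1=\Omega\cap B_1$, and put
\[
\cC=\{(t,\theta):e^t\theta\in D\},\qquad U_\beta=e^{-(2+\beta)t}\chi h .
\]
Summing \eqref{eq:poin} over dyadic annuli shows that $U_{-n/2}\in H^2_0(\cC)$, with norm at most $CE(h,1)$. For a test function $\phi$ in $D$ we have $\int\Delta h\,\Delta(\chi\bar\phi)=0$. Subtracting this from $\int\Delta(\chi h)\Delta\bar\phi$ leaves an integral over $1/2\le\abs x\le1$. Hence
\begin{equation}\label{eq:source}
\abs{\cB_\beta(U_\beta,W)}\le CE(h,1)\norm W_{H^2((-1,0)\times\Sp^{n-1})}
\end{equation}
for $W\in C_c^\infty(\cC)$, uniformly for bounded $\beta$. If $U_\beta\in H^2_0(\cC)$, this extends to all $W\in H^2_0(\cC)$.

\begin{proposition}\label{prop:weights}
Let $\beta_1\ge-n/2$. Suppose that, uniformly for $\beta\in[-n/2,\beta_1]$ and $U\in H^2_0(\cC)$,
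\begin{equation}\label{eq:apriori}
\norm U_{H^2}\le C_1\sup\big\{\abs{\cB_\beta(U,W)}:W\in H^2_0(\cC),\ \norm W_{H^2}\le1\big\}.
\end{equation}
Then $U_{\beta_1}\in H^2_0(\cC)$, and $E(h,r)\le Cr^{\beta_1}E(h,1)$ for $r\le1$.
\end{proposition}

\begin{proof}
Suppose that $U_\beta\in H^2_0(\cC)$. For $0<\eta,\eps<1$, the weight $\varrho(t)=(e^t+\eps)^{-\eta}$ is bounded and satisfies $\abs{\varrho'}+\abs{\varrho''}\le C\eta\varrho$. Hence
\[
\abs{\cB_\beta(\varrho U_\beta,W)-\cB_\beta(U_\beta,\varrho W)}\le C\eta\norm{\varrho U_\beta}_{H^2}\norm W_{H^2}.
\]
If $CC_1\eta\le1/2$, then \eqref{eq:apriori} and \eqref{eq:source} give $\norm{\varrho U_\beta}_{H^2}\le CE(h,1)$, uniformly in $\eps$. Letting $\eps\to0$, we find $U_{\beta+\eta}\in H^2_0(\cC)$ with the same bound. We reach $\beta_1$ in finitely many steps. The resulting bound controls $\int_{B_{1/2}}\abs x^{-n-2\beta_1}\abs{D^2h}^2$, which gives the last claim.
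\end{proof}

\subsection{Conical points}
The facts about exact cones in the next proposition are classical in substance \cite{Kon,KMR}. We include the proofs because $\Sigma$ is an arbitrary open set.

\begin{proposition}\label{prop:cone}
We have $\alpha_K>-n/2$, and if $\alpha_K$ is finite it is the real part of an exponent. Moreover:
\begin{enumerate}
\item if $\Omega$ has tangent cone $K$, then $r^\alpha$ is a rate for every $\alpha<\alpha_K$;
\item if $K\subset\HH$ and $\abs{\HH\setminus K}>0$, then $\alpha_K>0$;
\item if $K$ is connected and $\HH\subsetneq K$, then $\alpha_K<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The forms $\fa_\mu$ on $H^2_0(\Sigma)$ define a holomorphic family of Fredholm operators of index zero. Let $\mu=\beta+i\xi$, with $\beta$ in a bounded set. For large $\abs\xi$ we have $s=-\xi^2+O(\abs\xi)$, so \eqref{eq:pencil} gives
\[
\Re\fa_\mu(f,f)\ge c\norm f_\xi^2,\qquad \norm f_\xi^2:=\norm f_{H^2}^2+\xi^2\norm f_{H^1}^2+\xi^4\norm f^2 .
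\]
By the analytic Fredholm theorem, each vertical strip contains finitely many exponents. On the line $\Re\mu=-n/2$,
\[
\fa_\mu(f,f)=\norm{(\mu+2)(\mu+n)f+\Delta_{\Sp}f}^2 .
\]
This is positive for $f\ne0$, since an eigenfunction of $\Delta_{\Sp}$ cannot vanish on an open set. The first assertions follow.

(1) The case $\alpha\le-n/2$ is trivial, so let $-n/2<\alpha<\alpha'<\alpha_K$. The forms $\fa_{\beta+i\xi}$ with $-n/2\le\beta\le\alpha'$ are invertible, uniformly in the norms $\norm\cdot_\xi$. Plancherel's theorem gives \eqref{eq:apriori} for $D=K$. By Proposition~\ref{prop:weights}, clamped biharmonic functions for the set $K$ satisfy $E(h,r)\le C_2r^{\alpha'}E(h,1)$.

Fix $\tau<1/2$ with $C_2\tau^{\alpha'}<\tau^\alpha$. By iteration, it suffices to prove $E(h,\tau\rho)\le\tau^\alpha E(h,\rho)$ for the set $\Omega$ and all small $\rho$. If this fails, there are $\lambda_i\to\infty$ and functions $h_i$, clamped biharmonic in $B_1$ for $\lambda_i\Omega$, with $E(h_i,1)=1$ and $E(h_i,\tau)>\tau^\alpha$. A subsequence has a weak limit $h$ in $H^2(B_1)$, which is biharmonic in $K\cap B_1$.

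The limit is clamped for $K$. Under the first alternative in the definition of a tangent cone, this holds because $H^2_0(K)$ is weakly closed. Under the second, it holds because $h=0$ a.e.\ outside the Lipschitz set $K$. Now test the equations with $\chi\bar h_i$ and $\chi\bar h$. Since $h_i\to h$ in $H^1(B_1)$, we get $\int\chi\abs{D^2h_i}^2\to\int\chi\abs{D^2h}^2$, and so $h_i\to h$ in $H^2(B_{1/2})$. Then $\tau^\alpha\le E(h,\tau)\le C_2\tau^{\alpha'}$, a contradiction.

(2) Let $-n/2\le\Re\mu\le0$ and $\fa_\mu(g,g)=0$ with $g\ne0$. Propositions~\ref{prop:mult} and~\ref{prop:hemi} force $g\in\C\Theta$. This is impossible for $g\in H^2_0(\Sigma)$, because $\Theta\ne0$ on $\Sp_+\setminus\Sigma$, a set of positive measure.

(3) We have $\Theta\in H^2_0(\Sigma)$ and $\fa_0(\Theta,\Theta)=0$. If $\fa_0$ were non-negative on $H^2_0(\Sigma)$, then $\fa_0(\Theta,\cdot)=0$, and $q$ would be biharmonic in $K$. But $K$ meets $\partial\HH$, where $q$ is not smooth. So the lowest eigenvalue of the Hermitian form $\fa_\mu$, $\mu\in\R$, is negative at $\mu=0$. It is positive at $\mu=-n/2$, and by continuity it vanishes in between.
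\end{proof}

Let $\mu$ be an exponent of $K$ with eigenfunction $g$. Then $\Gamma=\abs x^{2-n-\mu}g(x/\abs x)$ is biharmonic in $K$. Define
\[
\ell_r(u)=\int\big(\Delta u\,\Delta(\chi_r\Gamma)-\Delta(\chi_ru)\,\Delta\Gamma\big)\,dx .
\]
The integrand is supported in $r/2\le\abs x\le r$. If $u$ agrees in $B_r$ with an element of $H^2_0(K)$ and $r'<r$, then
\begin{equation}\label{eq:flux}
\abs{\ell_r(u)}\le Cr^{-\Re\mu}E(u,r),\qquad
\ell_r(u)-\ell_{r'}(u)=\int\Delta u\,\Delta\big((\chi_r-\chi_{r'})\Gamma\big).
\end{equation}

For $K=\HH$ we take $\mu=0$ and $\Gamma=\abs x^{-n}q$. On $\HH$ we have $\Delta q=2$, and $\Delta\Gamma=\abs x^{-n}(2-2n\Theta)$ is harmonic. Green's formula on the half-annulus gives
\[
\ell_r(q)=2(n-2)\int_{\Sp_+}\Theta+(n+2)\int_{\Sp_+}\Theta(2-2n\Theta)=-2\abs{\Sp_+},
\]
since the means of $\Theta$ and $\Theta^2$ over $\Sp_+$ are $1/n$ and $3/(n(n+2))$. In this case we multiply $\Gamma$ by a constant so that $\ell_r(q)=1$.

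\subsection{Star-like sets}
\begin{proposition}\label{prop:star}
Let $\Omega$ be star-like.
\begin{enumerate}
\item The functions $1$ and $\exp(-c\int_r^R\gamma(s)\,ds/s)$ are rates, with $c>0$ and $C_0$ depending only on $n$.
\item If $\int_0^R\gamma(s)\,ds/s<\infty$, there are $\rho_0\le R$ and a clamped biharmonic $h$ in $B_{\rho_0}$ such that $\abs{\ell_{2^{-j}\rho_0}(h)}\ge1/2$ for all $j\ge1$. Here $\ell_r$ is the functional of $\HH$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rescale so that $h$ is clamped biharmonic in $B_1$, and take $D=\Omega\cap B_1$. Write
\[
r_j=2^{-j},\quad E_j=E(h,r_j),\quad \gamma_j=\gamma(r_j),\quad d_j=\min_{c\in\C}E(h-cq,r_j),
\]
and let $c_j$ attain the minimum. All constants below depend only on $n$, unless stated otherwise.

\emph{Step 1: $\sum_{j\ge1}d_j^2\le CE_0^2$.} For $-n/2\le\beta<0$ and $b=n+\beta$, put
\[
P_\beta U(t)=U(t)-(b-n^{-1})\int_0^\infty e^{-b\tau}U(t+\tau)\,d\tau .
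\]
Since $\Omega$ is star-like, $U\mapsto U(\cdot+\tau)$ maps $H^2_0(\cC)$ into itself for $\tau\ge0$. Hence so does $P_\beta$, with norm at most $2$. Its Fourier multiplier is $\bar p$, with $p$ as in Proposition~\ref{prop:mult}. That proposition gives
\begin{equation}\label{eq:coer}
\Re\cB_\beta(U,P_\beta U)\ge c\int_\R\big(e(U)+\abs\beta Q(U)\big)\,dt,
\end{equation}
where $e(U)=\norm{U_{tt}}^2+Q(U_t)+N(U)\ge0$. The right side is at least $c\abs\beta\norm U_{H^2}^2$. So \eqref{eq:apriori} holds for each $\beta_1<0$, with $C_1$ depending on $\beta_1$, and therefore $U_\beta\in H^2_0(\cC)$ for all $\beta\in[-n/2,0)$.

The function $U_\beta$ vanishes for $t>0$, and $P_\beta U(t)$ involves only values of $U$ on $[t,\infty)$. Thus the $H^2$ norm of $P_\beta U_\beta$ over $-1<t<0$ is at most $CE_0$, uniformly in $\beta$. Combine \eqref{eq:coer} with \eqref{eq:source} and let $\beta\to0$. We obtain
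\begin{equation}\label{eq:dir}
\int_\R e(U_0)\,dt\le CE_0^2 .
\end{equation}

Let $c(t)\Theta$ be the $L^2$ projection of $U_0(t)$ onto $\C\Theta$. By Proposition~\ref{prop:hemi},
\[
\norm{U_0-c(t)\Theta}_{H^2(\Sp^{n-1})}^2+\norm{\partial_tU_0}_{H^1(\Sp^{n-1})}^2+\abs{c'(t)}^2\le Ce(U_0).
\]
Put $t_j=\log r_j$ for $j\ge1$, and compare $h$ with $c(t_j)q$. This gives
\[
d_j^2\le C\int_{-\infty}^{t_j}e^{n(t-t_j)}\big(e(U_0)+\abs{c(t)-c(t_j)}^2\big)\,dt\le C\int_{-\infty}^{t_j}e^{n(t-t_j)}e(U_0)\,dt ,
\]
where the last step is Hardy's inequality. Summing over $j$ and using \eqref{eq:dir} completes Step~1.

\emph{Step 2: an almost conserved quantity.} For $j\ge1$ let $L_j=\ell_{r_j}(h)$. Since $\ell_r(q)=1$, we have $\abs{L_j-c_j}\le Cd_j$. If $c_j\ne0$, then $\chi h/c_j$ competes in the definition of $\gamma_j$, so $\abs{c_j}\gamma_j^{1/2}\le d_j$ in every case. Therefore
\begin{equation}\label{eq:Lj}
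E_j\le C(\abs{L_j}+d_j),\qquad (E_j+\abs{L_j})\gamma_j^{1/2}\le Cd_j .
\end{equation}

Let $\zeta=(\chi_{r_j}-\chi_{r_{j+1}})\abs x^{-n}$ and $\phi\in H^2_0(\Omega)$. Then $\zeta\phi$ is a test function for $h$, and $\zeta(q-\phi)\in H^2_0(\HH)$ is a test function for $q$. By \eqref{eq:flux}, $L_j-L_{j+1}$ is a dimensional constant times
\[
\int\Delta h\,\Delta(\zeta q)=\int\Delta(h-c_jq)\,\Delta\big(\zeta(q-\phi)\big).
\]
Taking the infimum over $\phi$, we get
\begin{equation}\label{eq:diff}
\abs{L_j-L_{j+1}}\le Cd_j\gamma_j^{1/2}.
\end{equation}
By \eqref{eq:Lj} and \eqref{eq:diff}, $\big|\abs{L_j}^2-\abs{L_{j+1}}^2\big|\le Cd_j^2$. Since $\abs{L_1}\le CE_0$, Step~1 and \eqref{eq:Lj} now give
\begin{equation}\label{eq:sup}
\sup_{j\ge0}E_j^2+\sum_{j\ge0}\gamma_jE_j^2\le CE_0^2 .
\end{equation}

\emph{Step 3: proof of (1).} The estimate \eqref{eq:sup} can be started at any scale. So $1$ is a rate, and for $i\le m$,
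\[
E_m^2\sum_{j=i}^m\gamma_j\le C\sum_{j=i}^m\gamma_jE_j^2\le C_3E_i^2 .
\]
Thus $E_m\le E_i/2$ once $\sum_{j=i}^m\gamma_j\ge4C_3$. The $\gamma_j$ are bounded, so we can split the indices into consecutive blocks, over each of which the sum lies between $4C_3$ and $4C_3+C$, and a remainder with a smaller sum. This gives $E_m\le C\exp(-c\sum_{j\le m}\gamma_j)E_0$, which is (1).

\emph{Step 4: proof of (2).} Choose $\rho_0$ with $\sum_{j\ge0}\gamma(2^{-j}\rho_0)<\eps^2$, and rescale so that $\rho_0=1$. Choose $\phi\in H^2_0(\Omega)$ with $E(\phi-q,1)<\eps$. Let $h$ be $\phi$ minus its projection onto $H^2_0(\Omega\cap B_1)$. Since $q$ is biharmonic in $\HH$, the projection has norm at most $\eps$, so $E(h-q,1)\le2\eps$. Hence $\abs{L_1-1}\le C\eps$. By \eqref{eq:diff}, Step~1 and the Cauchy--Schwarz inequality, $\sum_{j\ge1}\abs{L_j-L_{j+1}}\le C\eps$. It remains to take $\eps$ small.
\end{proof}

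\begin{proposition}\label{prop:geom}
If $\Omega\cap B_R\subset\HH$, then $\int_r^R\gamma(s)\,ds/s\ge\frac4nI(r)-C$. If moreover $\Omega\cap B_R$ is convex and $I(0)<\infty$, then $\int_0^R\gamma(s)\,ds/s<\infty$.
\end{proposition}

\begin{proof}
For $\phi\in H^2_0(\Omega)$ we have $D^2\phi=0$ a.e.\ outside $\Omega$. So $\gamma(s)\ge4s^{-n}\abs{(\HH\setminus\Omega)\cap B_s}$, and Fubini's theorem gives the first claim.

In the second case the tangent cone is convex and has full measure in $\HH$, so it equals $\HH$. Hence near $0$ the set $\Omega$ is the epigraph of a function $f\ge0$ with $f(0)=0$ and some Lipschitz constant $L$. For $x\in\HH$ near $0$, let $\eta(x)$ be the value at $x$ of the indicator function of $\{y_n>2f(y')\}$ mollified at scale $x_n/(4+8L)$. Then
\[
\abs{D^i\eta}\le Cx_n^{-i},\qquad \eta=0\ \text{ if }x_n\le\tfrac85f(x'),\qquad \eta=1\ \text{ if }x_n\ge\tfrac83f(x').
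\]
So $\eta q$ is $C^{1,1}$ and vanishes outside the Lipschitz set $\Omega$. After a cut-off it lies in $H^2_0(\Omega)$. Also $D^2(q-\eta q)$ is bounded and vanishes outside $\{0\le x_n\le3f\}$. For small $r$ we get $\gamma(r)\le Cr^{-n}\int_{\abs{x'}<r}f$. Hence, for small $r_0$,
\[
\int_0^{r_0}\gamma(r)\,\frac{dr}r\le C\int_{\abs{x'}<r_0}\frac{f(x')}{\abs{x'}^n}\,dx'\le CI(0).\qedhere
\]
\end{proof}

\section{Vanishing of the transmission eigenfunctions}\label{sec:van}

Let $(v,w)$ solve \eqref{eq:itp} and put $u=w-v$. By Proposition~\ref{prop:red}, we may apply Proposition~\ref{prop:pert} with $f_j=0$ and $\eps_j=C(\omega(r_j)+r_j^2)$. These $\eps_j$ tend to zero, and they are summable if $V$ is Dini at $0$.

\begin{proposition}\label{prop:point}
If $\Omega\cap B_R$ is convex and $V$ is Dini near $0$, then $\abs{v(x)}+\abs{w(x)}\le CE(u,4\abs x)$ for $x\in\Omega$ near $0$.
\end{proposition}

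\begin{proof}
Let $y\in\partial\Omega$ be a nearest point to $x$, and put $d=\abs{x-y}\le\abs x$. Write $E_y$ for $E$ centred at $y$. After a rigid motion, $\Omega$ is star-like at $y$. Propositions~\ref{prop:red}, \ref{prop:pert} and~\ref{prop:star}(1) apply there with the rate $1$ and with constants independent of $y$. They give $E_y(u,2d)\le CE_y(u,2\abs x)$. By the interior estimate for the equations of $v$ and $w$ in $B(x,d)$,
\[
\abs{v(x)}+\abs{w(x)}\le CE_y(u,2d)\le CE_y(u,2\abs x)\le CE(u,4\abs x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Let $\alpha<\alpha'<\alpha_K$. By Proposition~\ref{prop:cone}(1), $r^{\alpha'}$ is a rate. Since $\sum_{j<m}\eps_j=o(m)$, Proposition~\ref{prop:pert} gives $E(u,r)=O(r^\alpha)$. The theorem follows from Propositions~\ref{prop:red}(1), \ref{prop:cone}(2) and~\ref{prop:point}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:convex} and~\ref{thm:star}]
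Now $\sum\eps_j<\infty$, so Propositions~\ref{prop:pert} and~\ref{prop:star}(1) give
\[
E(u,r)\le C\exp\Big(-c\int_r^R\gamma(s)\,\frac{ds}s\Big).
\]
With Proposition~\ref{prop:red}(1), this is the bound in Theorem~\ref{thm:star}. With Propositions~\ref{prop:point} and~\ref{prop:geom}, it gives Theorem~\ref{thm:convex}(1).
\end{proof}

\section{Non-vanishing and localization}\label{sec:loc}

We treat two settings together.
\begin{itemize}
\item[(A)] $\Omega$ is star-like and $\int_0^R\gamma(s)\,ds/s<\infty$. We put $K=\HH$ and $\alpha_0=0$.
\item[(B)] $\Omega\cap B_R=K\cap B_R$ and $\alpha_K<\infty$. We put $\alpha_0=\alpha_K$.
\end{itemize}
In both settings $\alpha_0>-n/2$, and $r^\alpha$ is a rate for every $\alpha<\alpha_0$.

\subsection{A functional detecting the leading term}
Define
\[
S_\rho(F)=\sum_{j\ge0}(2^{-j}\rho)^{-\alpha_0}[F]_{2^{-j}\rho}.
\]
Let $Y$ be the Banach space of those $F\in H^{-2}(\Omega)$ for which the norm $\norm F_{H^{-2}}+S_R(F)$ is finite. Let $Z=\{u\in H^2_0(\Omega):\Delta^2u\in Y\}$, with norm $\norm{\Delta^2u}_Y$. We need three simple facts.

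First, let $u\in H^2_0(\Omega)$ solve $(\Delta^2+a\Delta-z)u=F$, where $\abs a\rho^2+\abs z\rho^4\le A$. Then
\begin{equation}\label{eq:local}
S_\rho(\Delta^2u)\le C_A\big(\rho^{-\alpha_0}E(u,\rho)+S_\rho(F)\big).
\end{equation}
Indeed, with $r_j=2^{-j}\rho$ we have $[\Delta^2u]_{r_j}\le C_A4^{-j}E(u,r_j)+[F]_{r_j}$. Proposition~\ref{prop:pert} with the rate $r^{\alpha_0-1}$ bounds $r_j^{-\alpha_0}E(u,r_j)$ by $2^j$ times the right side of \eqref{eq:local}. Summing over $j$ gives the claim.

Second, for $r=2^{-m}\rho$,
\begin{equation}\label{eq:cut}
\norm{\chi_rF}_{H^{-2}}+S_\rho(\chi_rF)\le CS_r(F).
\end{equation}
To see this, note that $\norm{D^2(\chi_r\phi)}\le C\norm{D^2\phi}$ by \eqref{eq:poin}. Hence $[\chi_rF]_s\le C[F]_s$ for $s\le r$, and $[\chi_rF]_s\le C(r/s)^{n/2}[F]_r$ for $s\ge r$. Also $\norm{\chi_rF}_{H^{-2}}\le Cr^{n/2}[F]_r$. Now use $\alpha_0>-n/2$. In particular $\chi_rF\to0$ in $Y$. On distributions supported away from a fixed neighbourhood of $0$, the norms of $Y$ and $H^{-2}$ are equivalent. It follows that $C_c^\infty(\Omega)$ is dense in $Y$.

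Third, the norm of $Z$ is lower semicontinuous under $L^2$ convergence. So if a holomorphic $L^2$-valued function is locally bounded in $Z$, its Taylor coefficients obey Cauchy's estimates in $Z$. Such a function is therefore holomorphic with values in $Z$.

\begin{proposition}\label{prop:ell}
There is a linear functional $\ell$ on $Z$ with the following properties.
\begin{enumerate}
\item $\abs{\ell(u)}\le C\limsup_{r\to0}r^{-\alpha_0}E(u,r)$.
\item $\abs{\ell(u)}\le C\big(\rho^{-\alpha_0}E(u,\rho)+S_\rho(\Delta^2u)\big)$ for all $\rho\le R$.
\item For each small $\rho$ there is $h_\rho\in H^2_0(\Omega\cap B_\rho)$, biharmonic in $\Omega\cap B_{\rho/2}$, with $E(h_\rho,\rho)\le C\rho^{\alpha_0}$ and $\abs{\ell(h_\rho)}\ge c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In setting (A), Proposition~\ref{prop:pert} with the rate $1$ bounds $\sup_{r\le\rho}E(u,r)$ by the right side of (2). Take $\rho_0$ and $h$ from Proposition~\ref{prop:star}(2). Let $\ell(u)$ be the limit of the bounded sequence $\ell_{2^{-j}\rho_0}(u)$ along a fixed free ultrafilter. Then (1) and (2) follow from \eqref{eq:flux}, and (3) holds with $h_\rho=\chi_\rho h$.

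In setting (B), define $\ell_r$ using an exponent $\mu$ with $\Re\mu=\alpha_0$. By \eqref{eq:flux},
\[
\abs{\ell_r(u)-\ell_{r'}(u)}\le Cr^{-\alpha_0}[\Delta^2u]_r\qquad\text{for }r/2\le r'\le r .
\]
So $\ell=\lim_{r\to0}\ell_r$ exists on $Z$ and satisfies (1) and (2).

For (3), choose $f\in C_c^\infty(K\setminus\overline{B_1})$ with $\int f\Gamma\ne0$. Solve $\Delta^2h=f$ in the completion of $C_c^\infty(K)$ under $\norm{D^2\cdot}_{L^2}$. By \eqref{eq:flux}, $\ell_r(h)$ is constant for $r\le1$, and $\ell_r(h)-\ell_1(h)=\int f\Gamma$ for large $r$. Also $\ell_r(h)=O(r^{-\alpha_0-n/2})\to0$ as $r\to\infty$. Hence $\ell_1(h)\ne0$. Take $h_\rho=\rho^{2+\alpha_0}(\chi h)(\cdot/\rho)$. By homogeneity, $\abs{\ell(h_\rho)}=\abs{\ell_1(h)}$.
\end{proof}

\subsection{Eigenvalue branches}
For $a\in\R$, let $\cL_a=\Delta^2+a\Delta$ be the self-adjoint operator in $L^2(\Omega)$ with form domain $H^2_0(\Omega)$. Since $\Delta$ is $\cL_0$-bounded with relative bound zero, this is a holomorphic family of type (A) with compact resolvent. By the Rellich--Kato theorem \cite[Theorem~VII.3.9]{Kato}, there are eigenvalues $\sigma_j(a)$ and eigenfunctions $\psi_j(a)$, each holomorphic near the real axis, such that the $\psi_j(a)$ form an orthonormal basis for every real $a$.

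By G{\aa}rding's inequality and \eqref{eq:local}, $\psi_j$ is locally bounded in $Z$. Hence $a\mapsto\ell(\psi_j(a))$ is analytic. We call the branch $j$ \emph{visible} if this function is not identically zero.

\begin{proposition}\label{prop:one}
There is a visible branch.
\end{proposition}

\begin{proof}
Suppose that $u\in H^2_0(\Omega)$ has $E(u,r)\le Cr^\alpha$. Then $[u]_r\le Cr^{\alpha+4}$, and Proposition~\ref{prop:pert} gives $E(\cL_0^{-1}u,r)\le Cr^{\min(\alpha+3,\alpha_0-1)}$. Starting from $\alpha=-n/2$, we see that $\cL_0^{-m}:L^2\to Z$ is bounded for some $m$.

If no branch is visible, then $\ell\circ\cL_0^{-m}=0$ by completeness. For $f\in C_c^\infty(\Omega)$ we get $\ell(\cL_0^{-1}f)=\ell(\cL_0^{-m}\Delta^{2m-2}f)=0$. Since $C_c^\infty(\Omega)$ is dense in $Y$, this gives $\ell=0$, contrary to Proposition~\ref{prop:ell}(3).
\end{proof}

When $K$ contains a half-space, much more is true at high frequency.

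\begin{proposition}\label{prop:many}
Suppose that $K$ is connected and $\HH\subset K$. Let $J\subset(-1/4,0)$ be a non-empty open interval. Then for all large $a$ there is $j$ with $\sigma_j(a)\in a^2J$ and $\ell(\psi_j(a))\ne0$.
\end{proposition}

\begin{proof}
Suppose that this fails along a sequence $a=\lambda^2\to\infty$. Pass to the set $\lambda\Omega$ by the substitution $u\mapsto\lambda^{2+\alpha_0}u(\cdot/\lambda)$. Then $a^{-2}\cL_a$ becomes $\cL=\Delta^2+\Delta$, and $\ell$ becomes a functional $\ell^\lambda$. It annihilates all eigenfunctions of $\cL$ with eigenvalues in $J$. The statements \eqref{eq:local}, \eqref{eq:cut} and Proposition~\ref{prop:ell} hold on $\lambda\Omega$ with $\rho=1$ and constants independent of $\lambda$. The form of $\cL+1$ is uniformly equivalent to the square of the full $H^2$ norm, and $H^{-2}$ carries the dual norm.

\emph{Step 1: a singular solution.} For $z\notin\R$ put $m_\lambda(z;F)=\ell^\lambda((\cL-z)^{-1}F)$. By the spectral theorem, \eqref{eq:local} and Proposition~\ref{prop:ell}(2),
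\[
\abs{m_\lambda(z;F)}\le\frac C{\abs{\Im z}}\big(\norm F_{H^{-2}}+S_1(F)\big)\qquad\text{for bounded }z .
\]
By \eqref{eq:local} and the third fact above, $(\cL-z)^{-1}F$ is meromorphic with values in $Z$. Its poles are simple and its residues are eigenfunctions. So $m_\lambda$ is holomorphic in the connected set $\mathcal D=(\C\setminus\R)\cup J$. Apply the maximum principle to $(z-z_1)(z-z_2)m_\lambda$ on discs with diameter $[z_1,z_2]\subset J$. We obtain
\begin{equation}\label{eq:m}
\abs{m_\lambda(z;F)}\le C\big(\norm F_{H^{-2}}+S_1(F)\big),
\end{equation}
uniformly in $\lambda$ and locally uniformly in $z\in\mathcal D$.

For each $r>0$, the functional $F\mapsto m_\lambda(z;(1-\chi_r)F)$ is thus bounded on $H^{-2}(\lambda\Omega)$. So there is a function $G_\lambda(z)$ on $\R^n\setminus\{0\}$ with
\[
m_\lambda(z;(1-\chi_r)F)=\langle F,(1-\chi_r)G_\lambda(z)\rangle .
\]
Here $(1-\chi_r)G_\lambda(z)\in H^2_0(\lambda\Omega)$ is holomorphic in $z$, and is bounded uniformly in $\lambda$ and locally uniformly in $z$. If $\phi\in H^2_0(\lambda\Omega)$ vanishes near $0$, then $m_\lambda(z;(\cL-z)\phi)=\ell^\lambda(\phi)=0$. This means that $(\cL-z)G_\lambda(z)=0$ weakly against all such $\phi$.

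\emph{Step 2: the limit.} By Montel's theorem, along a subsequence $G_\lambda(z)\to G(z)$ weakly in $H^2(\{\abs x>r\})$ for all $r>0$ and $z\in\mathcal D$, and $G$ is holomorphic in $z$. Clearly $G(z)=0$ a.e.\ outside $K$.

Each $\phi\in C_c^\infty(K)$ is an $H^2$ limit of functions in $H^2_0(\lambda\Omega)$ supported in $\operatorname{supp}\phi$. This is obvious in setting (B). In setting (A) we have $\gamma(r)\to0$, so there are $q_\lambda\in H^2_0(\lambda\Omega)$ tending to $q$ in $H^2$ near $\operatorname{supp}\phi$, and we take $\phi q_\lambda/q$. Hence $(\Delta^2+\Delta-z)G(z)=0$ in $K$.

\emph{Step 3: the limit vanishes.} For $z\in J$ we have $\Delta^2+\Delta-z=(\Delta+k_1^2)(\Delta+k_2^2)$ with $0<k_1<k_2$. In $\{x_n>1\}\subset K$, take the Fourier transform of $G(z)$ in $x'$. For $\abs{\xi'}<k_1$, the resulting equation in $x_n$ has four distinct purely imaginary characteristic roots, so it has no non-zero solution in $L^2(1,\infty)$. Thus for some $\eps>0$,
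\begin{equation}\label{eq:gap}
\hat G(z)(\xi',x_n)=0\qquad\text{for }\abs{\xi'}<\eps,\ x_n>1,
\end{equation}
for all $z$ in a subinterval of $J$. By the identity theorem, \eqref{eq:gap} holds for all $z\in\mathcal D$.

Fix $z_0=-1+i$, so that $\cL-z_0$ is uniformly coercive. Put $g=(1-\chi)G_\lambda(z_0)$. Then $(\cL-z_0)g$ is supported in $\overline{B_1}$ and is bounded in $H^{-2}$. Test it with $e^{2\eta\langle x\rangle}\bar g$, where $\langle x\rangle=(1+\abs x^2)^{1/2}$. The commutator terms are $O(\eta)\|e^{\eta\langle x\rangle}g\|_{H^2}^2$. So $e^{\eta\langle x\rangle}g$ is bounded in $H^2$ uniformly in $\lambda$, for a small fixed $\eta>0$.

It follows that $G(z_0)$ decays exponentially in $L^2$, and $\hat G(z_0)$ is analytic in $\xi'$. By \eqref{eq:gap}, $G(z_0)=0$ in $\{x_n>1\}$. As $G(z_0)$ is analytic in the connected set $K$, it vanishes identically. By Rellich's theorem, $G_\lambda(z_0)\to0$ in $H^1_{\rm loc}(\R^n\setminus\{0\})$. Testing the equation with $\zeta\overline{G_\lambda(z_0)}$, where $\zeta\in C_c^\infty(\R^n\setminus\{0\})$, improves this to convergence in $H^2_{\rm loc}(\R^n\setminus\{0\})$.

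\emph{Step 4: contradiction.} Let $h^\lambda$ be the rescaling of $h_{1/\lambda}$ from Proposition~\ref{prop:ell}(3), and put $F_\lambda=(\cL-z_0)h^\lambda$. Then $F_\lambda$ is supported in $\overline{B_1}$, is bounded in $H^{-2}$, and satisfies $\abs{m_\lambda(z_0;F_\lambda)}\ge c$. For $r\le1/2$, the rate $r^{\alpha_0-1}$ gives
\[
[F_\lambda]_r\le Cr^2E(h^\lambda,r)\le Cr^{\alpha_0+1},
\]
so $S_r(F_\lambda)\le Cr$. By \eqref{eq:cut} and \eqref{eq:m}, for dyadic $r$,
\[
c\le Cr+\abs{\langle F_\lambda,(1-\chi_r)G_\lambda(z_0)\rangle}.
\]
The last term tends to $0$ as $\lambda\to\infty$, by Step~3. For small $r$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc} and completion of Theorems~\ref{thm:convex} and~\ref{thm:star}]
For a constant $V>-1$, $V\ne0$, put
\[
\kappa(V)=-\frac{1+V}{(2+V)^2}\in(-1/4,0).
\]
Suppose that $\sigma_j(a)=\kappa(V)a^2$ with $a>0$. Put $k^2=a/(2+V)$ and $u=\psi_j(a)$. Then $(\Delta+k^2)(\Delta+k^2(1+V))u=0$, so
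\[
w=-\frac{(\Delta+k^2)u}{k^2V},\qquad v=w-u
\]
solve \eqref{eq:itp} up to normalization. If $\ell(u)\ne0$, then Propositions~\ref{prop:ell}(1) and~\ref{prop:red}(2) show that neither $M(v,r)$ nor $M(w,r)$ is $o(r^{\alpha_0})$. In particular $v\ne0$.

The set
\[
X=\{\sigma_j(a)/a^2:\ j\text{ visible},\ a>0,\ \ell(\psi_j(a))=0\}
\]
is countable, by analyticity. The map $\kappa$ is at most two-to-one, so $\kappa(V)\notin X$ for all but countably many $V$. For such $V$, it remains to find crossings of visible branches with the parabola $\kappa(V)a^2$. Every branch starts above the parabola, since $\sigma_j(0)>0$.

Take a visible branch from Proposition~\ref{prop:one}. By Poincar\'e's inequality, $\sigma_j'(a)=-\norm{\nabla\psi_j(a)}^2\le-c<0$, so $\sigma_j$ is eventually negative. Hence $\sigma_j(a)/a^2$ takes every value in some interval $(\kappa_*,0)$. Since $\kappa(V)\to0$ as $V\to\infty$, this proves Theorem~\ref{thm:loc}(1).

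Now let $K$ be connected and contain $\HH$. Apply Proposition~\ref{prop:many} to $m$ disjoint subintervals of $(-1/4,\kappa(V))$. For large $a$, at least $m$ visible branches lie below the parabola, so each of them has crossed it. As $m$ is arbitrary, infinitely many visible branches cross the parabola. The eigenvalues of $\cL_a$ have finite multiplicity, so the crossings occur at infinitely many values of $a$, that is, of $k$.

In setting (B), together with Proposition~\ref{prop:cone}(3), this proves Theorem~\ref{thm:loc}(2). In setting (A) it proves the last assertion of Theorem~\ref{thm:star}, and Theorem~\ref{thm:convex}(2) then follows from Proposition~\ref{prop:geom}.
\end{proof}

\section{Discussion}\label{sec:dis}

The only hypothesis left in the vanishing of the means at a convex corner is that $V$ be continuous and non-zero there. Neither condition can be dropped. Take $k$ so small that $v=\cos(kx_1)\ge1/2$ on $\Omega$. For any real $u\in H^2_0(\Omega)\cap C^{1,1}$ with $\abs u\le1/4$, the functions $v$ and $w=v+u$ are transmission eigenfunctions for the bounded potential
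\[
V=-\frac{(\Delta+k^2)u}{k^2w},
\]
and $v(0)=1$. If $u\in C_c^\infty(\Omega)$, then $V$ is smooth and vanishes near the corner.

For the continuity, let $\Omega$ be a polygon with the corner $\{0<\theta<\vartheta\}$, where $\pi/2<\vartheta<\pi$. The arc $\{e^{2i\theta}:0<\theta<\vartheta\}$ is longer than a semicircle, so there is a bounded function $p\ge1$ with $\int_0^\vartheta p(\theta)e^{2i\theta}\,d\theta=0$. The solution of $g''+4g=p$ with $g(0)=g'(0)=0$ then has $g(\vartheta)=g'(\vartheta)=0$. Take $u=-\eps\chi_\rho\abs x^2g(\theta)$ with $\eps$ and $\rho$ small. Then $V$ lies between two positive constants near the corner, and yet $v$ does not vanish there.

Our lower bounds leave three questions open. We do not know whether the countable exceptional set of constants in Theorems~\ref{thm:loc}(2) and~\ref{thm:convex}(2) contains anything other than $V=0$. We have not proved these lower bounds for non-constant potentials. Finally, at a convex corner we have shown that the order $\alpha_K$ is attained, but not that it is attained by infinitely many eigenfunctions of one potential. That would follow from Proposition~\ref{prop:many} for convex cones, but Step~3 of its proof needs a half-space inside $K$.

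\begin{thebibliography}{99}

\bibitem{Bla} E. Bl{\aa}sten, \emph{Nonradiating sources and transmission eigenfunctions vanish at corners and edges}, SIAM J. Math. Anal. 50 (2018), 6255--6270.

\bibitem{BLLW} E. Bl{\aa}sten, X. Li, H. Liu and Y. Wang, \emph{On vanishing and localizing of transmission eigenfunctions near singular points: a numerical study}, Inverse Problems 33 (2017), 105001.

\bibitem{BL} E. Bl{\aa}sten and H. Liu, \emph{On vanishing near corners of transmission eigenfunctions}, J. Funct. Anal. 273 (2017), 3616--3632; arXiv:1701.07957.

\bibitem{BP} E. L. K. Bl{\aa}sten and V. Pohjola, \emph{On the growth properties of interior transmission eigenfunctions near corners}, arXiv:2512.02819.

\bibitem{BFHT} A.-S. Bonnet-Ben Dhia, S. Fliss, C. Hazard and A. Tonnoir, \emph{A Rellich type theorem for the Helmholtz equation in a conical domain}, C. R. Math. Acad. Sci. Paris 354 (2016), 27--32.

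\bibitem{CV} F. Cakoni and M. S. Vogelius, \emph{Transmission eigenvalues and non-scattering}, arXiv:2602.06250.

\bibitem{DDL} Y. Deng, C. Duan and H. Liu, \emph{On vanishing near corners of conductive transmission eigenfunctions}, arXiv:2011.14226.

\bibitem{DCL} H. Diao, X. Cao and H. Liu, \emph{On the geometric structures of transmission eigenfunctions with a conductive boundary condition and applications}, arXiv:1811.01663.

\bibitem{DFL} H. Diao, X. Fei and H. Liu, \emph{Local geometric properties of conductive transmission eigenfunctions and applications}, arXiv:2206.01933.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Kon} V. A. Kondratiev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.

\bibitem{KM} V. Kozlov and V. Maz'ya, \emph{Asymptotic formula for solutions to elliptic equations near the Lipschitz boundary}, Ann. Mat. Pura Appl. 184 (2005), 185--213.

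\bibitem{KMR} V. A. Kozlov, V. G. Maz'ya and J. Rossmann, \emph{Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations}, Amer. Math. Soc., 2001.

\bibitem{MM} S. Mayboroda and V. Maz'ya, \emph{Boundedness of the Hessian of a biharmonic function in a convex domain}, arXiv:math/0611058.

\bibitem{RS} B. P. Rynne and B. D. Sleeman, \emph{The interior transmission problem and inverse scattering from inhomogeneous media}, SIAM J. Math. Anal. 22 (1991), 1755--1762.

\bibitem{Shen} Z. Shen, \emph{On estimates of biharmonic functions on Lipschitz and convex domains}, arXiv:math/0510053.

\end{thebibliography}

\end{document}
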